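\documentclass{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sltwo}{\mathrm{SL}(2,\Z)}
\newcommand{\thalf}{\tfrac12}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\summ}{\mathop{{\sum}^{\star}}}
\newcommand{\sump}{\mathop{{\sum}^{+}}}

\begin{document}

\title[A mixed moment to a general modulus]{The mixed moment of Dirichlet $L$-functions and twists of Hecke-Maass $L$-functions to a general modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Hecke-Maass cusp form for $\sltwo$. We evaluate the sum of $L(\thalf,f\otimes\chi)\overline{L(\thalf,\chi)}$ over the even primitive characters of an arbitrary modulus $q$, with an unconditional error term $O(q^{7/8+\epsilon})$. We also prove that the error term is $O(q^{2/3+\epsilon})$ in mean square, and hence for almost all moduli and almost all primes.
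\end{abstract}
\maketitle

\section{Introduction}

To show that two $L$-functions can be non-zero at the central point simultaneously, one usually evaluates the mean of their product over a family. Fix a Hecke-Maass cusp form $f$ for $\sltwo$, with Hecke eigenvalues $\lambda_f(n)$. For $q\ge3$ define $E(q)$ by
\begin{align}\label{moment}
\mathcal M(q):=\sump_{\chi \bmod q} L(\thalf,f\otimes\chi)\overline{L(\thalf,\chi)}=\frac{\varphi^\star(q)}{2}L^{(q)}(1,f)+E(q).
\end{align}
Here $+$ restricts the sum to even primitive characters, $\varphi^\star(q)$ is the number of primitive characters, and the superscript $(q)$ removes the Euler factors at the primes dividing $q$. Throughout, $\theta=7/64$ is the exponent of Kim and Sarnak \cite{kim} towards the Ramanujan-Petersson conjecture. For prime $q$ the main term is $\frac{q-2}{2}L(1,f)+O(q^\theta)$.

Das and Khan \cite{dk} proved that $E(q)\ll q^{7/8+\theta+\epsilon}$ for prime $q$, and they expected their method to give simultaneous non-vanishing for general moduli. Sono \cite{sono} extended their formula to the critical strip, and Sun \cite{sun} treated products of two primes. The best bound for prime $q$ that we know of was stated by Sun and proved by He \cite{he}:
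\[
E(q)\ll q^{\frac78+\frac{3\theta}{8(1+\theta)}+\epsilon}=q^{0.9119\ldots+\epsilon}.
\]
Our first result removes both the dependence on $\theta$ and the restriction on the modulus.

\begin{thm}\label{thm1}
For every integer $q\ge3$ and every $\epsilon>0$, we have $E(q)\ll_{f,\epsilon} q^{7/8+\epsilon}$.
\end{thm}

\noindent There are no primitive characters when $q\equiv2\bmod4$. For all other moduli we deduce the following.

\begin{cor}\label{cor}
If $q\not\equiv 2\bmod 4$ is large enough, then $L(\thalf,f\otimes\chi)L(\thalf,\chi)\neq0$ for $\gg_{f,\epsilon}q^{1-\epsilon}$ even primitive characters $\chi$ modulo $q$.
\end{cor}

The exponent $7/8$ is what the earlier results give under the Ramanujan-Petersson conjecture. Our second result goes well below it, outside a sparse set of moduli.

\begin{thm}\label{thm2}
We have
\[
\sum_{3\le q\le Q}|E(q)|^2\ll_{f,\epsilon}Q^{7/3+\epsilon}.
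\]
In particular, for fixed $0<\eta<\thalf$, the bound $|E(q)|\le q^{2/3+\eta}$ holds for all but $O(Q^{1-2\eta+\epsilon})$ integers $q\le Q$, and so for almost all primes.
\end{thm}

\noindent This rests on a large sieve inequality for Kloosterman sums of varying modulus.

\begin{thm}\label{thm3}
For $Q,N\ge1$, any positive integer $k$ and any complex numbers $\alpha_n$, we have
\[
\sum_{\substack{q\le Q\\ (q,k)=1}}\frac1q\Big|\sum_{|n|\le N}\alpha_nS(\overline k,n;q)\Big|^2\ll_\epsilon kQ^\epsilon\big(Q^{4/3}+N^{1-2\theta}Q^{4\theta}+N\big)\sum_{|n|\le N}|\alpha_n|^2 .
\]
\end{thm}

The proof of Theorem \ref{thm1} keeps the outline of \cite{dk}, but uses unbalanced approximate functional equations. The Kloosterman sums are then handled by the P\'olya-Vinogradov completion method (compare \cite[Section 5]{bfkmm} and \cite{mqw}), and the eighth moment of $\lambda_f(n)$ takes the place of the pointwise bound. The first steps towards Theorem \ref{thm3} are duality, Poisson summation, reciprocity and an expansion in Dirichlet characters. These are due to Dasgupta, Leung and Young \cite{dly}, who built on \cite{alm} and bounded a hybrid norm with an additional archimedean average. In our setting the characters of small conductor need further treatment. For them we use the Kuznetsov formula, and we let the length of the Poisson summation depend on a Farey arc.

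The moment without the complex conjugate leads to hyper-Kloosterman sums. Zacharias \cite{zac} evaluated it for prime $q$, and for those moduli he obtained simultaneous non-vanishing for a positive proportion of characters when $f$ satisfies the Ramanujan-Petersson conjecture. Chen \cite{chen} has studied it for prime powers and holomorphic $f$.

Finally, the conjectures of \cite{cfkrs} suggest that $E(q)\ll q^{1/2+\epsilon}$. We do not reach this, even in mean square. To go below $7/8$ for every prime, our method would need a power saving in the sum of $\lambda_f(n)S(h,n;q)$ over $n\asymp q^{1/2}$ and $h\asymp q^{1/4}$, and we have not been able to obtain one.

\section{Preliminaries}

The value of $\epsilon>0$ may change from line to line, and implied constants may depend on $\epsilon$ and $f$. A star restricts a sum to reduced residue classes, and $\|\cdot\|$ is the $\ell^2$ norm. We fix an even Schwartz function $\nu\ge0$ with $\nu\ge1$ on $[-1,1]$ and $\widehat\nu$ supported in $[-1,1]$.

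Let $\frac14+t_f^2$ be the Laplace eigenvalue of $f$, and let $\mathfrak a=0$ or $1$ according as $f$ is even or odd. For an even primitive character $\chi$ modulo $q\ge3$ put $\g_\chi=\tau(\chi)/\sqrt q$, so that $|\g_\chi|=1$ and $\overline{\g}_\chi=\g_{\overline\chi}$. The functional equations are
\begin{align}\label{fe}
\begin{split}
L(\thalf-s,\chi)&=\g_\chi q^{s}G_1(s)L(\thalf+s,\overline\chi),\\
L(\thalf-s,f\otimes\chi)&=\g_\chi^2q^{2s}G_2(s)L(\thalf+s,f\otimes\overline\chi),
\end{split}
\end{align}
where
\[
G_1(s)=\pi^{-s}\frac{\Gamma(\frac14+\frac s2)}{\Gamma(\frac14-\frac s2)},\qquad
G_2(s)=(-1)^{\mathfrak a}\pi^{-2s}\prod_\pm\frac{\Gamma(\frac14+\frac{\mathfrak a+s\pm it_f}2)}{\Gamma(\frac14+\frac{\mathfrak a-s\pm it_f}2)}.
\]
Both are holomorphic for $\Re(s)>-\thalf$, with polynomial growth in vertical strips.

\subsection{Orthogonality of characters}

\begin{lem}\label{ortho}
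For $(n,q)=1$ we have
\begin{align}
\label{o0}\sump_{\chi\bmod q}\chi(n)&=\frac12\sum_\pm\sum_{d\mid(q,n\pm1)}\mu(q/d)\varphi(d),\\
\label{o1}\sump_{\chi\bmod q}\overline\g_\chi\chi(n)&=\frac1{2\sqrt q}\sum_\pm\sum_{\substack{q=dr\\(d,r)=1}}\mu^2(r)\varphi(d)e\Big(\frac{\pm n\overline r}{d}\Big),\\
\label{o2}\sump_{\chi\bmod q}\g_\chi^2\overline\chi(n)&=\frac1{2q}\sum_\pm\sum_{\substack{q=dr\\(d,r)=1}}\mu(r)\varphi(d)S(\overline r^2,\pm n;d).
\end{align}
\end{lem}
\begin{proof}
The first formula is M\"obius inversion. The other two follow from it on opening the Gauss sums and using, for $(a,d)=1$,
\begin{align}\label{lift}
\summ_{\substack{x\bmod dr\\ x\equiv a\bmod d}}e\Big(\frac x{dr}\Big)=\begin{cases}\mu(r)e(a\overline r/d)&\text{if }(d,r)=1,\\0&\text{otherwise.}\end{cases}
\end{align}
The first case is the Chinese remainder theorem. If a prime $p$ divides $(d,r)$, the substitution $x\mapsto x+dr/p$ shows that the sum vanishes.
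\end{proof}

\subsection{Approximate functional equations}
Fix a smooth function $V$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, with Mellin transform $\widetilde V$. For $l=1,2$ let
\[
V_l(y)=-\frac1{2\pi i}\int_{(1)}G_l(s)\widetilde V(-s)y^{-s}\,ds .
\]
Moving the contour shows that $V_l(y)\ll_A(1+y)^{-A}$ for every $A>0$. Mellin inversion and \eqref{fe} give the following in the usual way.

\begin{lem}
For an even primitive character $\chi$ modulo $q\ge3$ and any $H,X>0$,
\begin{align}
\label{afe1}\overline{L(\thalf,\chi)}&=\sum_{h\ge1}\frac{\overline\chi(h)}{\sqrt h}V\Big(\frac hH\Big)+\overline\g_\chi\sum_{m\ge1}\frac{\chi(m)}{\sqrt m}V_1\Big(\frac{mH}q\Big),\\
\label{afe2}L(\thalf,f\otimes\chi)&=\sum_{n\ge1}\frac{\lambda_f(n)\chi(n)}{\sqrt n}V\Big(\frac nX\Big)+\g_\chi^2\sum_{n\ge1}\frac{\lambda_f(n)\overline\chi(n)}{\sqrt n}V_2\Big(\frac{nX}{q^2}\Big).
\end{align}
\end{lem}

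\subsection{Sums of Fourier coefficients}

\begin{lem}
Uniformly for real $\alpha$ and $x\ge1$, we have
\begin{align}
\label{wilton}\sum_{n\le x,\ (n,q)=1}\lambda_f(n)e(\alpha n)&\ll q^\epsilon x^{1/2+\epsilon},\\
\label{eighth}\sum_{n\le x}\lambda_f(n)^8&\ll x^{1+\epsilon}.
\end{align}
\end{lem}
\begin{proof}
For $q=1$, \eqref{wilton} is \cite[Theorem 8.1]{iwaniec}. In general we detect $(n,q)=1$ by M\"obius inversion and additive characters.

The bound \eqref{eighth} is a known consequence of the automorphy of $\mathrm{sym}^4f$ \cite{kim}. Indeed, Rankin-Selberg theory gives $\sum_p\lambda_f(p^4)^2p^{-\sigma}<\infty$ for $\sigma>1$. Let $A_p$ be the larger absolute value of the two Satake parameters at $p$. Then $|\lambda_f(p^l)|\le(l+1)A_p^l$ and $A_p^8\le\min\{p^{7/8},1+\lambda_f(p^4)^2\}$. So $\sum_n\lambda_f(n)^8n^{-\sigma}=\prod_p(1+O(A_p^8p^{-\sigma}))$ converges for $\sigma>1$.
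\end{proof}

\subsection{Sums of Kloosterman sums}
We first record the completion bound for a general modulus.

\begin{lem}\label{bilinear}
Let $(a,d)=1$, and let $\beta_h$ be supported on the positive integers $h\le H$ coprime to $d$. Then
\[
\sum_{n\le N}\Big|\sum_h\beta_hS(ah,n;d)\Big|^2\ll d^\epsilon\big(N(d+H)+d^{3/2}H\big)\|\beta\|^2 .
\]
\end{lem}
\begin{proof}
Insert the majorant $\nu(n/N)$ and apply Poisson summation. The left hand side is at most
\[
N\sum_{h_1,h_2}\beta_{h_1}\overline{\beta}_{h_2}\sum_{|k|\le d/N}\widehat\nu\Big(\frac{kN}d\Big)C(k),\qquad C(k)=\summ_{\substack{y_1,y_2\bmod d\\ \overline y_1-\overline y_2\equiv k}}e\Big(\frac{a(h_1y_1-h_2y_2)}d\Big).
\]
The Ramanujan sum $C(0)$ is bounded by $(h_1-h_2,d)$, which gives the term $N(d+H)$. For the other term it suffices to prove that $C(k)\ll d^{1/2+\epsilon}g^{1/2}$, where $g=(k,d)$.

After multiplying $y_1$, $y_2$ and $a$ by suitable units, we may assume that $k=g$. The congruence is then $(1-gy_1)(1+gy_2)\equiv1\bmod gd$. Putting $z=1+gy_2$ and detecting $(y_2,d)=1$ by M\"obius inversion, we get
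\[
|C(k)|\le\sum_{v\mid d}\Big|\summ_{\substack{z\bmod gd\\ z\equiv1\bmod gv}}e\Big(\frac{a(h_1\overline z+h_2z)}{gd}\Big)\Big|.
\]
We detect the last congruence with additive characters. This expresses the inner sum as an average of Kloosterman sums modulo $gd$, with coefficients of absolute value one. Since $(ah_1,gd)=1$, each of these is $O((gd)^{1/2+\epsilon})$ by Weil's bound.
\end{proof}

The next lemma is used only for Theorem \ref{thm3}. For a character $\chi$ modulo $c$ and a multiple $j$ of $c$, let
\[
S_\chi(j)=\summ_{x\bmod j}\chi(x)e\Big(\frac{x+\overline x}j\Big).
\]
Define
\[
\rho(c)=\prod_{p\,\|\,c}p^{-1/2}\prod_{p^2\mid c}p^{-1},\qquad \kappa_Z(c)=\min\Big\{\Big(1+\frac Z{c^2}\Big)^{2\theta},\ \frac{Z^{1/2}}c+\rho(c)\Big\}.
\]
Neither function increases when $c$ is replaced by a multiple of $c$.

\begin{lem}\label{twisted}
Let $\phi$ be smooth on $[\thalf,\infty)$ and zero on $[Z,\infty)$, with $y^l\phi^{(l)}(y)\ll_l1$ for $l\ge0$. Uniformly in $c$ and $\chi$ modulo $c$, we have
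\[
\sum_{j\equiv0\bmod c}\frac{S_\chi(j)}j\phi(j)\ll Z^\epsilon\kappa_Z(c).
\]
\end{lem}
\begin{proof}
We may assume that $c\le Z$. We first show that
\begin{align}\label{absolute}
\sum_{\substack{j\le Z\\ j\equiv0\bmod c}}\frac{|S_\chi(j)|}j\ll Z^\epsilon\Big(\frac{Z^{1/2}}c+\rho(c)\Big).
\end{align}
Write $j=my$, where $(y,c)=1$ and $m$ is a multiple of $c$ with the same prime factors as $c$. There are $O(Z^\epsilon)$ choices for $m$. By the Chinese remainder theorem and Weil's bound,
\[
S_\chi(j)\ll y^{1/2+\epsilon}\prod_{p^l\|m}|K_p|,\qquad K_p=\summ_{x\bmod p^l}\chi_p(x)e\Big(\frac{v(x+\overline x)}{p^l}\Big),
\]
where $\chi_p$ is the $p$-component of $\chi$ and $v$ is the inverse of $j/p^l$ modulo $p^l$. If $l=1$ then $|K_p|\le2\sqrt p$, again by Weil.

Suppose that $l\ge2$, and put $t=\lfloor l/2\rfloor$. There is an integer $b$ such that $\chi_p(1+p^{l-t}z)=e(bz/p^t)$ for all $z$. Replacing $x$ by $x(1+p^{l-t}z)$ and averaging over $z$, we may restrict $K_p$ to the solutions of $vx^2+bx-v\equiv0\bmod p^t$. Let $\Delta_p=b^2+4v^2$. The solutions lie in at most two classes modulo $p$, and in $O((\Delta_p,p^t)^{1/2})$ classes modulo $p^t$. When $p\mid2\Delta_p$ this gives
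\[
K_p\ll p^{l/2}\min\{(\Delta_p,p^l),\,p^{l/2-1}\}.
\]
The same holds when $p\nmid2\Delta_p$, since the critical points are then non-degenerate and $|K_p|\le2p^{l/2}$ by \cite[Lemmas 12.2 and 12.3]{ik}. Hence
\[
S_\chi(j)\ll j^{1/2+\epsilon}\min\{g,\,m^{1/2}\rho(m)\},\qquad g=\prod_{p^l\|m,\ l\ge2}(\Delta_p,p^l).
\]
Given $m$ and its divisor $g$, the variable $y$ lies in $O(m^\epsilon)$ classes modulo $g$. The sum of $y^{-1/2}$ over these $y\le Z/m$ is $\ll m^\epsilon(1+(Z/m)^{1/2}/g)$. So each pair $m,g$ contributes $\ll Z^\epsilon(\rho(m)+Z^{1/2}/m)$, which proves \eqref{absolute}.

Now let $\phi_0$ be smooth and supported in $[1,2]$, and let $Y\ge1$. We apply the Kuznetsov formula for $\Gamma_0(c)$ with nebentypus, and bound the regular spectrum by the spectral large sieve; see \cite[Section 4]{drappeau}, and \cite{di} for trivial $\chi$. Uniformly in $c$ and $\chi$, this gives
\begin{multline}\label{kuz}
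\sum_{j\equiv0\bmod c}\frac{S_\chi(j)}j\phi_0\Big(\frac jY\Big)\\
=\sum_uw_u\int_0^\infty\frac{J_{-2\theta_u}(4\pi/y)-J_{2\theta_u}(4\pi/y)}{\sin\pi\theta_u}\phi_0\Big(\frac yY\Big)\frac{dy}y+O(Y^\epsilon),
\end{multline}
where the implied constant depends on finitely many derivatives of $\phi_0$. Here $u$ runs over an orthonormal basis of the exceptional cusp forms, with eigenvalues $\frac14-\theta_u^2$. There are none for odd $\chi$, and $0<\theta_u\le\theta$ by Kim and Sarnak \cite[Appendix 2]{kim}. The weights $w_u\ge0$ do not depend on $\phi_0$ or $Y$.

For $y$ beyond an absolute constant $Y_0$, the quotient in the integral is $\gg y^{2\theta_u}$ and $\ll y^{2\theta_u}\log y$. Take a fixed non-zero $\phi_0\ge0$ and $Y=Y_0c^2$. Comparing \eqref{kuz} with \eqref{absolute} gives $\sum_uw_uc^{4\theta_u}\ll c^\epsilon$. Therefore \eqref{kuz} is $\ll Y^\epsilon(Y/c^2)^{2\theta}$ for every $\phi_0$ and $Y\ge Y_0c^2$. For smaller $Y$ it is $\ll Y^\epsilon$ by \eqref{absolute}. A smooth partition of unity completes the proof.
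\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $H=q^{1/4}$ and $X=q^{5/4}$. We write the right hand sides of \eqref{afe2} and \eqref{afe1} as $S_1+S_2$ and $S_3+S_4$ respectively. Then
\[
\mathcal M(q)=\sump_{\chi\bmod q}S_1S_3+\sump_{\chi\bmod q}L(\thalf,f\otimes\chi)S_4+\sump_{\chi\bmod q}S_2S_3,
\]
and the theorem follows from the next three lemmas.

\subsection{Terms with no Gauss sum}
\begin{lem}
We have $\sump_{\chi} S_1S_3=\thalf\varphi^\star(q)L^{(q)}(1,f)+O(q^{7/8+\epsilon})$.
\end{lem}
\begin{proof}
By \eqref{o0} there are $\thalf\varphi^\star(q)+O(1)$ even primitive characters. For each of them, the terms $n=h$ contribute
\[
\sum_{(n,q)=1}\frac{\lambda_f(n)}nV\Big(\frac nH\Big)=L^{(q)}(1,f)+\frac1{2\pi i}\int_{(-1/2)}L^{(q)}(1+s,f)H^s\widetilde V(s)\,ds .
\]
The integral is $O(q^{-1/8+\epsilon})$, which is acceptable.

For the terms $n\ne h$ we use \eqref{o0} and take absolute values. Fix $d\mid q$ and dyadic ranges $n\asymp N\ll X$, $h\asymp H'\ll H$. There are $O(NH'/d)$ pairs for which $n+h$ or $n-h$ is a non-zero multiple of $d$, and each $n$ occurs in $O(1+H'/d)$ of them. By H\"older's inequality and \eqref{eighth}, their contribution is
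\[
\ll\frac{q^\epsilon d}{(NH')^{1/2}}\Big(\frac{NH'}d\Big)^{7/8}\Big(N+\frac{NH'}d\Big)^{1/8}=q^\epsilon(NH')^{1/2}\Big(1+\frac d{H'}\Big)^{1/8}.
\]
This is $\ll X^{1/2}H^{3/8}q^{1/8+\epsilon}=q^{27/32+\epsilon}$.
\end{proof}

\subsection{Terms with one Gauss sum}
\begin{lem}
We have $\sump_{\chi} L(\thalf,f\otimes\chi)S_4\ll q^{7/8+\epsilon}$.
\end{lem}
\begin{proof}
Use \eqref{afe2} with $q^3$ in place of $X$, so that its second sum is negligible. By \eqref{o1}, what remains is bounded by
\[
q^{1/2}\sum_\pm\sum_{\substack{q=dr\\(d,r)=1}}\sum_{m\ge1}\frac{|V_1(m/q^{3/4})|}{\sqrt m}\Big|\sum_{(n,q)=1}\frac{\lambda_f(n)}{\sqrt n}e\Big(\frac{\pm nm\overline r}d\Big)V\Big(\frac n{q^3}\Big)\Big|.
\]
The $n$-sum is $O(q^\epsilon)$ by \eqref{wilton} and partial summation. The $m$-sum is then $O(q^{3/8+\epsilon})$.
\end{proof}

\subsection{Terms with two Gauss sums}
\begin{lem}
We have $\sump_{\chi} S_2S_3\ll q^{7/8+\epsilon}$.
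\end{lem}
\begin{proof}
By \eqref{o2} it suffices to bound, for each factorization $q=dr$ with $(d,r)=1$,
\[
\sum_{n\ge1}\frac{|\lambda_f(n)V_2(n/q^{3/4})|}{\sqrt n}\Big|\sum_{(h,q)=1}\frac{V(h/H)}{\sqrt h}S(\pm\overline r^2h,n;d)\Big|.
\]
By Cauchy's inequality, \eqref{eighth} and Lemma \ref{bilinear}, the range $N\le n<2N$ contributes
\[
\ll(qN)^\epsilon(1+N/q^{3/4})^{-1}\big(Nq+q^{3/2}H\big)^{1/2}.
\]
Summing over dyadic $N$ gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $L(1,f)\ne0$, Theorem \ref{thm1} gives $|\mathcal M(q)|\gg q^{1-\epsilon}$ for large $q\not\equiv2\bmod4$. Approximate functional equations of length $q$ and orthogonality give the standard bounds
\[
\sump_{\chi\bmod q}|L(\thalf,f\otimes\chi)|^2\ll q^{1+\epsilon},\qquad\sump_{\chi\bmod q}|L(\thalf,\chi)|^4\ll q^{1+\epsilon}.
\]
If $R$ of the terms in \eqref{moment} are non-zero, H\"older's inequality gives $\mathcal M(q)\ll R^{1/4}q^{3/4+\epsilon}$. Hence $R\gg q^{1-\epsilon}$.
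\end{proof}

\section{Proof of Theorem \ref{thm2}}

In this section we assume Theorem \ref{thm3}, which is proved in Section \ref{sieve}. It suffices to consider $Q<q\le2Q$ with $Q$ large. Put $T=Q^{7/8}$ and $Y=Q^2/T=Q^{9/8}$, and let
\[
D(s,\chi)=L(s,\chi)L(s,f\otimes\chi)=\sum_{n\ge1}\frac{A(n)\chi(n)}{n^s},\qquad A(n)=\sum_{m\mid n}\lambda_f(m).
\]
The $A(n)$ are real, and $\sum_{n\le x}A(n)^2\ll x^{1+\epsilon}$. By \eqref{fe} we have $\mathcal M(q)=\sump_\chi\overline\g_\chi D(\thalf,\chi)$.

Consider $\frac1{2\pi i}\int_{(1)}D(\thalf+s,\chi)\Gamma(s)(qT)^s\,ds$. Moving the contour to $\Re(s)=-\frac34$ and applying \eqref{fe}, we obtain $\mathcal M(q)=\mathcal M_1(q)-\mathcal M_2(q)$, where
\begin{align*}
\mathcal M_1(q)&=\sum_{n\ge1}\frac{A(n)}{\sqrt n}e^{-n/(qT)}\sump_{\chi\bmod q}\overline\g_\chi\chi(n),\\
\mathcal M_2(q)&=\frac1{2\pi i}\int_{(3/4)}\Gamma(-s)G_1(s)G_2(s)\Big(\frac{q^2}T\Big)^s\sum_{n\ge1}\frac{A(n)}{n^{1/2+s}}\sump_{\chi\bmod q}\g_\chi^2\overline\chi(n)\,ds .
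\end{align*}
The theorem follows from the next two lemmas.

\subsection{Terms with one Gauss sum}
\begin{lem}
We have
\[
\sum_{Q<q\le2Q}\big|\mathcal M_1(q)-\thalf\varphi^\star(q)L^{(q)}(1,f)\big|^2\ll Q^{7/3+\epsilon}.
\]
\end{lem}
\begin{proof}
For $q=dr$ with $(d,r)=1$ and $r$ squarefree, put
\[
U=\sum_{(n,q)=1}\frac{A(n)}{\sqrt n}e\Big(\frac{n\overline r}d\Big)e^{-n/(qT)},\qquad U_0=\frac{\mu(r)\varphi(q)}{2\varphi(r)\sqrt q}L^{(q)}(1,f).
\]
Checking on prime powers shows that $\frac{\varphi(q)}q\sum\mu(r)\varphi(d)/\varphi(r)=\varphi^\star(q)$, the sum being over these factorizations. So \eqref{o1} gives
\begin{align}\label{U}
\big|\mathcal M_1(q)-\thalf\varphi^\star(q)L^{(q)}(1,f)\big|\le\sum_{\substack{q=dr\\(d,r)=1}}\mu^2(r)\frac{\sqrt q}r\,|\Re(U)-U_0| .
\end{align}
We will use the expansion $e(n/m)=\varphi(m)^{-1}\sum_{\psi\bmod m}\tau(\overline\psi)\psi(n)$ for $(n,m)=1$. Here $|\tau(\overline\psi)|\le\sqrt m$, and $\tau(\overline\psi)=\mu(m)$ for the principal character.

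{\bf Case I:} $r>Q^{1/2}$. Expand $e(n\overline r/d)$ in characters $\psi$ modulo $d$. By Mellin inversion and the convexity bound, each resulting $n$-sum is $O(q^\epsilon d^{3/4})$, apart from a polar term $O(q^\epsilon(qT)^{1/2})$ for the principal character. Thus $U\ll q^\epsilon(d^{5/4}+(qT)^{1/2}/d)$. Also $U_0\ll q^{1/2+\epsilon}/r$. Since $d\ll Q^{1/2}$, these terms contribute $O(Q^{5/8+\epsilon})$ to \eqref{U}, which is acceptable.

{\bf Case II:} $r\le Q^{1/2}$. We write $e(n\overline r/d)=e(n/q)e(-n\overline d/r)$ and expand the last factor in characters modulo $r$. With $z=1/T-2\pi i$, this gives
\[
U=\frac1{\varphi(r)}\sum_{\psi\bmod r}\frac{\tau(\overline\psi)\overline\psi(-d)}{2\pi i}\int_{(1)}D^{(q)}(\thalf+s,\psi)\Gamma(s)z^{-s}q^s\,ds .
\]
Move the contour to $\Re(s)=\epsilon$, and call the new integral $I(q,\psi)$. We cross a pole only for principal $\psi$. It is at $s=\thalf$, with residue $\frac{\varphi(q)}qL^{(q)}(1,f)(\pi q/z)^{1/2}$. Since $(\pi/z)^{1/2}=\frac{1+i}2+O(1/T)$, it contributes $U_0+O(q^{1/2+\epsilon}/T)$ to $\Re(U)$, and this error is acceptable. By Cauchy's inequality, it remains to prove that
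\begin{align}\label{goal}
\sum_{r\le Q^{1/2}}\frac{\mu^2(r)}{r^2}\sum_{\psi\bmod r}\ \sum_{d\le2Q/r}|I(dr,\psi)|^2\ll Q^{4/3+\epsilon}.
\end{align}

For $s=\epsilon+it$, Stirling's formula gives $\Gamma(s)z^{-s}\ll(1+|t|)^{\epsilon-1/2}e^{-|t|/(7T)}$. So we may truncate the integral at $|t|\le TQ^\epsilon$. Let $\psi^\star$ be the primitive character inducing $\psi$, and let $A^{-1}$ be the Dirichlet inverse of $A$. Then
\[
D^{(q)}(\thalf+s,\psi)=D(\thalf+s,\psi^\star)\sum_{u\mid q^3}\frac{A^{-1}(u)\psi^\star(u)}{u^{1/2+s}},\qquad\sum_{u\ge1}\frac{|A^{-1}(u)|^2}{u^{1+2\epsilon}}\ll1 .
\]
We apply Cauchy's inequality to the sum over $u$, and then drop the condition $u\mid q^3$. The dual of the mean value theorem \cite[Theorem 6.1]{mont} states that
\[
\sum_{d\le x}\Big|\int_{-t_0}^{t_0}F(t)d^{it}\,dt\Big|^2\ll(x+t_0)\int_{-t_0}^{t_0}|F(t)|^2\,dt .
\]
Hence, up to a negligible error,
\begin{align}\label{Ibound}
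\sum_{d\le2Q/r}|I(dr,\psi)|^2\ll Q^\epsilon\Big(\frac Qr+T\Big)\int_{|t|\le TQ^\epsilon}\frac{|D(\thalf+\epsilon+it,\psi^\star)|^2}{1+|t|}\,dt .
\end{align}
The Weyl bound of Petrow and Young \cite{py} gives $L(\thalf+\epsilon+it,\psi^\star)\ll(r(1+|t|))^{1/6+\epsilon}$. The approximate functional equation and the hybrid mean value theorem \cite[Theorem 6.4]{mont}, applied to each divisor of $r$, give
\[
\sum_{\psi\bmod r}\int_{-t_0}^{t_0}|L(\thalf+\epsilon+it,f\otimes\psi^\star)|^2\,dt\ll(rt_0)^{1+\epsilon}\qquad(t_0\ge1).
\]
So the integral in \eqref{Ibound}, summed over $\psi$, is $\ll Q^\epsilon r^{4/3}T^{1/3}$. The left hand side of \eqref{goal} is therefore
\[
\ll Q^\epsilon T^{1/3}\sum_{r\le Q^{1/2}}r^{-2/3}\Big(\frac Qr+T\Big)\ll Q^\epsilon\big(QT^{1/3}+Q^{1/6}T^{4/3}\big)\ll Q^{4/3+\epsilon}.\qedhere
\]
\end{proof}

\subsection{Terms with two Gauss sums}
\begin{lem}
We have $\sum_{Q<q\le2Q}|\mathcal M_2(q)|^2\ll Q^{7/3+\epsilon}$.
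\end{lem}
\begin{proof}
For $\alpha_n$ supported on $N\le n<2N$, let $R(q)=\sum_n\alpha_n\sump_\chi\g_\chi^2\overline\chi(n)$. We insert \eqref{o2} and remove the condition $(n,d)=1$ by M\"obius inversion. If $d=uc$, then \eqref{lift} shows that $S(\overline r^2,un;uc)$ equals $\mu(u)S(\overline{r^2u},n;c)$ when $(u,c)=1$, and vanishes otherwise. Thus
\[
|R(q)|\le\sum_\pm\sum_{\substack{q=ruc\\(c,ru)=1}}\frac1r\Big|\sum_{(n,r)=1}\alpha_{un}S(\overline{r^2u},\pm n;c)\Big| .
\]
We apply Cauchy's inequality, and then Theorem \ref{thm3} with $k=r^2u$ to the sum over $c\le2Q/(ru)$. Since $Y^{1-2\theta}Q^{4\theta}=Q^{337/256}\le Q^{4/3}$, we get
\begin{align*}
\sum_{Q<q\le2Q}|R(q)|^2&\ll Q^\epsilon\sum_{ru\le2Q}\frac1{r^2}\cdot\frac Q{ru}\cdot r^2u\,Q^{4/3}\Big(1+\frac NY\Big)\sum_n|\alpha_{un}|^2\\
&\ll(QN)^\epsilon Q^{7/3}\Big(1+\frac NY\Big)\|\alpha\|^2 .
\end{align*}

Now split the $n$-sum in $\mathcal M_2(q)$ dyadically, and take $\alpha_n=A(n)n^{-1/2-s}$. For each piece we may move the contour to any line $\Re(s)=\sigma$ with $0<\sigma<1$. By Minkowski's inequality, the $\ell^2$ norm of that piece over $Q<q\le2Q$ is
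\[
\ll(QN)^\epsilon Q^{7/6}(1+N/Y)^{1/2}(Y/N)^\sigma .
\]
We choose $\sigma=\epsilon$ for $N\le Y$ and $\sigma=\frac34$ for $N>Y$, and sum over $N$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sieve}

Fix a smooth real function $w$ supported in $[\thalf,3]$ and equal to $1$ on $[1,2]$. For $\beta\in\ell^2(\Z)$ let
\[
\mathcal B(\beta)=\frac1Q\sum_{|n|\le N}\Big|\sum_{(q,k)=1}\beta_qw\Big(\frac qQ\Big)S(\overline k,n;q)\Big|^2,\qquad B(\xi)=\sum_{q\in\Z}\beta_qe(q\xi).
\]
By dyadic subdivision and duality, it suffices to prove that
\begin{align}\label{dual}
\mathcal B(\beta)\ll kQ^\epsilon\big(Q^{4/3}+N^{1-2\theta}Q^{4\theta}+N\big)\|\beta\|^2 .
\end{align}

\subsection{Poisson summation and reciprocity}
In the following lemma, positivity allows us to avoid all coprimality conditions on $q_1$ and $q_2$.

\begin{lem}\label{recip}
For $P>0$ and any finitely supported sequence $(\beta_q)_{q\ge1}$, we have
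\begin{multline}\label{recipline}
\frac1{kP}\sum_{n\in\Z}\nu\Big(\frac n{kP}\Big)\Big|\sum_{(q,k)=1}\beta_qS(\overline k,n;q)\Big|^2\le\widehat\nu(0)\sum_qq|\beta_q|^2\\
+2\Re\sum_{\substack{j\ge1\\ k\mid j}}\ \summ_{x\bmod j}e\Big(-\frac{x+\overline x}j\Big)\sum_{q_2\equiv xq_1\bmod j}\beta_{q_1}\overline\beta_{q_2}\,e\Big(\frac{q_1^2+q_2^2}{jq_1q_2}\Big)\widehat\nu\Big(\frac{jP}{q_1q_2}\Big).
\end{multline}
\end{lem}
\begin{proof}
Write rational numbers as $v=a/q$ in lowest terms with $q\ge1$, and put $F(v)=\beta_qe(\overline a/q)$. For a pair $v_1,v_2$ let $j=a_1q_2-a_2q_1$, so that $v_1-v_2=j/(q_1q_2)$. Define
\[
\mathcal G(\beta,P)=\sum_{0\le v_1<1}\ \sum_{v_2:\ k\mid j}F(v_1)\overline{F(v_2)}\,\widehat\nu(P(v_1-v_2)).
\]
The condition $k\mid j$ says that $(a_1:q_1)=(a_2:q_2)$ in $\mathbb P^1(\Z/k\Z)$. This is an equivalence relation, and its classes $\mathcal C$ are invariant under translation by $k$. Extending $v_1$ to $[0,k)$ and applying Poisson summation, we find that
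\[
\mathcal G(\beta,P)=\frac1{k^2P}\sum_{\mathcal C}\sum_{n\in\Z}\nu\Big(\frac n{kP}\Big)\Big|\sum_{v\in\mathcal C/k\Z}F(v)e\Big(\frac{nv}k\Big)\Big|^2\ge0 .
\]
The class of an integer $t$ consists of the numbers $t+ka/q$ with $(ak,q)=1$. Its inner sum is $e(nt/k)\sum_{(q,k)=1}\beta_qS(\overline k,n;q)$. There are $k$ such classes. So the left hand side of \eqref{recipline} is at most $\mathcal G(\beta,P)$, and hence at most
\begin{align}\label{gsum}
\sum_{g\ge1}\mathcal G\big((\beta_{gq})_{q\ge1},P/g^2\big).
\end{align}

We claim that \eqref{gsum} equals the right hand side of \eqref{recipline}. The terms of $\mathcal G(\beta,P)$ with $j=0$ give $\widehat\nu(0)\sum_q\varphi(q)|\beta_q|^2$. The terms with $j<0$ are the conjugates of those with $j>0$. For $j>0$ choose
\[
\gamma_l=\begin{pmatrix}a_l&*\\ q_l&d_l\end{pmatrix}\in\sltwo\quad(l=1,2),\qquad\text{and write}\quad\gamma_1^{-1}\gamma_2=\begin{pmatrix}x&*\\ j&y\end{pmatrix}.
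\]
Then $xy\equiv1\bmod j$, $q_2=xq_1+jd_1$ and $q_1=yq_2-jd_2$. It follows that
\[
e\Big(\frac{\overline a_1}{q_1}-\frac{\overline a_2}{q_2}\Big)=e\Big(\frac{d_1}{q_1}-\frac{d_2}{q_2}\Big)=e\Big(-\frac{x+\overline x}j\Big)e\Big(\frac{q_1^2+q_2^2}{jq_1q_2}\Big).
\]
For fixed $q_1,q_2,j$, the map $(v_1,v_2)\mapsto x\bmod j$ is a bijection onto the reduced classes for which $d_1=(q_2-xq_1)/j$ is an integer coprime to $q_1$. Indeed, such a class determines $d_1$ modulo $q_1$, and hence $v_1$. The vector $(a_2,q_2)$ is then the image of the primitive vector $(x,j)$ under $\gamma_1$.

Thus the terms of $\mathcal G(\beta,P)$ with $j>0$ are the terms in the second line of \eqref{recipline} with $(q_1,d_1)=1$. In the same way, the $g$-th summand of \eqref{gsum} supplies the terms with $(q_1,d_1)=g$. Since $\sum_{g\mid q}\varphi(q/g)=q$, the diagonal terms agree as well.
\end{proof}

\subsection{Reduction to Farey fractions}
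Put $\delta=Q^{-1+\epsilon}$ and
\[
\Omega_Z(\xi)=\sum_{c\le Z}\kappa_Z(c)\,\#\{a\in\Z:(a,c)=1,\ |\xi-a/c|\le\delta\}.
\]

\begin{lem}\label{farey}
Let $P\ge N$ and $Z=9Q^2/P$. For all $\beta\in\ell^2(\Z)$ we have
\[
\mathcal B(\beta)\ll kPQ^\epsilon\int_0^1\big(1+\Omega_Z(\xi)\big)|B(\xi)|^2\,d\xi .
\]
\end{lem}
\begin{proof}
Both sides are continuous on $\ell^2(\Z)$, so we may assume that $\beta$ has finite support. Apply Lemma \ref{recip} to the sequence $\beta_qw(q/Q)$. The diagonal contributes $O(kP\|\beta\|^2)$ to $\mathcal B(\beta)$. In the other terms we separate the variables by Fourier inversion:
\[
w\Big(\frac{q_1}Q\Big)w\Big(\frac{q_2}Q\Big)e\Big(\frac{q_1^2+q_2^2}{jq_1q_2}\Big)\widehat\nu\Big(\frac{jP}{q_1q_2}\Big)=\iint\phi_{t_1,t_2}(j)\,e\Big(\frac{t_1q_1-t_2q_2}Q\Big)dt_1dt_2 .
\]
Here $\phi_{t_1,t_2}(y)$ vanishes for $y\ge Z$. Integration by parts gives
\[
y^l\phi^{(l)}_{t_1,t_2}(y)\ll_{l,A}(1+|t_1|)^{-A}(1+|t_2|)^{-A}\qquad(y\ge\thalf).
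\]
We detect $q_2\equiv xq_1\bmod j$ by additive characters, and reduce their frequencies to lowest terms $a/c$. The sum over $j$ in \eqref{recipline} becomes the integral over $t_1,t_2$ of
\begin{align}\label{conv}
\sum_{c\le Z}\ \summ_{a,b\bmod c}\mathcal K_c(b)\,B\Big(\frac{ab}c+\frac{t_1}Q\Big)\overline{B\Big(\frac ac+\frac{t_2}Q\Big)},
\end{align}
where
\[
\mathcal K_c(b)=\sum_{j\equiv0\bmod[c,k]}\frac{\phi_{t_1,t_2}(j)}j\summ_{\substack{x\bmod j\\ x\equiv b\bmod c}}e\Big(-\frac{x+\overline x}j\Big).
\]
For each $c$, this is the bilinear form of a convolution operator on $(\Z/c\Z)^\times$. Its eigenvalues are
\[
\summ_{b\bmod c}\mathcal K_c(b)\chi(b)=\chi(-1)\sum_{j\equiv0\bmod[c,k]}\frac{S_\chi(j)}j\phi_{t_1,t_2}(j),
\]
for $\chi$ modulo $c$. By Lemma \ref{twisted} with the modulus $[c,k]$, the operator has norm $\ll Q^\epsilon\kappa_Z(c)(1+|t_1|)^{-A}(1+|t_2|)^{-A}$. The integral of \eqref{conv} is therefore
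\begin{multline*}
\ll Q^\epsilon\sum_{c\le Z}\kappa_Z(c)\summ_{a\bmod c}\int_{-\infty}^\infty\frac{|B(a/c+t/Q)|^2}{(1+|t|)^A}\,dt\\
=Q^{1+\epsilon}\int_0^1|B(\xi)|^2\sum_{c\le Z}\sum_{\substack{a\in\Z\\(a,c)=1}}\frac{\kappa_Z(c)}{(1+Q|\xi-a/c|)^A}\,d\xi .
\end{multline*}
For $A$ large, the fractions with $|\xi-a/c|>\delta$ contribute $O(1)$ to the last double sum. Multiplying by $kP/Q$ gives the lemma.
\end{proof}

\subsection{The choice of $P$}
Let $c(\xi)\le Q$ be the least denominator of a fraction within $\delta$ of $\xi$. We write $\beta=\sum_C\beta^{C}$, where $C\le Q$ runs over the powers of two and $\beta^C$ has Fourier transform $B(\xi)\mathbf 1_{C\le c(\xi)<2C}$. Since $\mathcal B^{1/2}$ is a seminorm and $\|\beta^C\|\le\|\beta\|$, it suffices to prove \eqref{dual} for each $\beta^C$. By Lemma \ref{farey}, we need only find, for each $C$, some $P\ge N$ such that
\begin{align}\label{need}
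P\big(1+\Omega_Z(\xi)\big)\ll Q^\epsilon\big(Q^{4/3}+N^{1-2\theta}Q^{4\theta}+N\big)\qquad\text{whenever }C\le c(\xi)<2C .
\end{align}

{\bf Case I:} $C\le Q^{1/3}$. Take $P=\max\{N,40CQ^2\delta\}$, so that $Z<1/(4C\delta)$. One fraction within $\delta$ of $\xi$ has denominator $c(\xi)$. The denominator $c$ of any other satisfies $1/(2Cc)\le2\delta$, and so exceeds $Z$. Hence $\Omega_Z(\xi)\le(1+Z/C^2)^{2\theta}$, and
\begin{align*}
P\big(1+\Omega_Z(\xi)\big)&\ll P+P^{1-2\theta}(Q/C)^{4\theta}\\
&\ll N+N^{1-2\theta}Q^{4\theta}+Q^\epsilon\big(QC+Q^{1+2\theta}C^{1-6\theta}\big).
\end{align*}
Since $\theta\le1/6$, the last two terms are $O(Q^{4/3+\epsilon})$. This gives \eqref{need}.

{\bf Case II:} $C>Q^{1/3}$. Take $P=\max\{N,Q^{4/3}\}$, so that $Z\le9Q^{2/3}$. We show that $\Omega_Z(\xi)\ll Q^\epsilon$, using $\kappa_Z(c)\le Z^{1/2}/c+\rho(c)$.

Consider the fractions within $\delta$ of $\xi$ with $C'\le c<2C'$, where $C'$ is a power of two and $C\le C'\le Z$. Those for which $c$ is divisible by a given integer $m$ are spaced at least $m/(2C')^2$ apart. So there are $O(1+\delta C'^2/m)$ of them. Taking $m=1$, we see that the terms $Z^{1/2}/c$ contribute
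\[
\ll\sum_{C'}(1+\delta C'^2)\frac{Z^{1/2}}{C'}\ll\frac{Z^{1/2}}C+\delta Z^{3/2}\ll Q^\epsilon .
\]
If $m$ is the squarefull part of $c$, then $\rho(c)\le(m/C')^{1/2}/\mathrm{rad}(m)$, where $\mathrm{rad}(m)=\prod_{p\mid m}p$. So the terms $\rho(c)$ contribute
\[
\ll\sum_{C'}\sum_{m\le2C'}\frac{(m/C')^{1/2}}{\mathrm{rad}(m)}\Big(1+\frac{\delta C'^2}m\Big)\ll Q^\epsilon\big(1+\delta Z^{3/2}\big)\ll Q^\epsilon ,
\]
because $\sum_{m\le x}1/\mathrm{rad}(m)\ll x^\epsilon$ by Rankin's trick. This gives \eqref{need}, and completes the proofs of Theorems \ref{thm3} and \ref{thm2}.

\end{document}
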